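# The limit law and the worst case for minimum weight disk triangulations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Give the triples $\sigma\in\binom{[n]}3$ independent nonnegative weights $w_\sigma$ such that, uniformly in $\sigma$ and $n$,
$$\mathbb P(w_\sigma\le x)=x\bigl(1+o(1/\log(1/x))\bigr)\qquad(x\downarrow0).$$
Put $\gamma=256/27$. We use the rescaled weights $\xi_\sigma=\sqrt{\gamma n}\,w_\sigma$ and write $\xi(P)=\sum_{\sigma\in P}\xi_\sigma$.

Let $C$ be an $\ell$-cycle on vertices from $[n]$. A *filling* of $C$ is a set $P$ of triples whose mod 2 boundary $\partial P$ is $C$. A *disk* is a filling that is homeomorphic to a closed disk as a simplicial complex. Let $F(C)\le D(C)$ be the minima of $\xi$ over fillings and over disks. The minimum over triangulations in which vertex labels may repeat lies between these two.

### Previous results

For $C=(123)$, Benjamini, Lubetzky and Peled [2] proved that $F(C)=D(C)$ with high probability (whp), that
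$$Y_n=D(C)-\tfrac12\log n-\tfrac52\log\log n$$
is tight, and that the optimal disk has $\frac14\log n+O_{\mathrm P}(\sqrt{\log n})$ vertices. They obtained a limit law, a shifted Gumbel, only after restricting the minimum to "canonical" triangulations, and showed that other restrictions give other laws. The argument of Luria and Peled [13] gives $D(C)=O(\log n)$ simultaneously for all triangles.

To my knowledge these are the best known results on this problem. The later work [10] treats the different problem of spanning spheres.

### New results

We determine the limit law of the unrestricted minimum, do so for every fixed boundary length, and find the worst case over all cycles up to $o(1)$.

Fix $\ell\ge3$ and put
$$L=\frac{\ell-2}2\log n+\frac52\log\log n,\qquad 
\kappa=\frac{\ell\,(3/4)^{(\ell-1)/2}}{\sqrt{2\pi}\,(\ell-2)^{5/2}}.$$
For a disk $T$ with $k$ interior vertices, set
$$\zeta(T)=\frac{k-\frac{\ell-2}4\log n}{\sqrt{\frac{\ell-2}8\log n}},\qquad \pi(T)=\bigl(\xi(T)-L,\ \zeta(T)\bigr).$$
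Let $\Phi$ be the standard normal distribution function, and let $\nu$ be the measure $e^y\,dy\,d\Phi(z)$ on $\mathbb R^2$.

**Theorem 1 (limit law).** Let $C=(12\dots\ell)$. There is a random variable $W_\ell\ge1$, with law depending only on $\ell$ and mean $(4/3)^\ell$, for which the following hold.

1. The point process $\Pi_n=\sum_T\delta_{\pi(T)}$, summed over all disks bounded by $C$, converges in distribution (in the vague topology) to the Cox process with random intensity $\kappa W_\ell\,\nu$.
2. Whp $F(C)=D(C)$, and this minimum is attained by a unique disk $T^*$.
3. For all $y,z\in\mathbb R$,
$$\mathbb P\bigl(D(C)>L+y,\ \zeta(T^*)\le z\bigr)\longrightarrow \mathbb E\bigl[\exp(-\kappa W_\ell e^y)\bigr]\,\Phi(z).$$

**Theorem 2 (the law for a triangle).** Consider the branching random walk started from one individual at $0$, in which the displacements of each individual's children form a Poisson process on $(0,\infty)$ with density
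$$m(x)=\sum_{s\ge1}\frac3{4s-3}\binom{4s-3}s\gamma^{-s}\frac{x^{2s-1}}{(2s-1)!}.$$
Then $W_3$ has the law of $\sum_u e^{-V(u)}$, where $u$ runs over the individuals of all generations and $V(u)$ is the position of $u$. Consequently
$$\mathbb P(Y_n>y)\longrightarrow\exp\Bigl(-\psi\bigl(\tfrac9{4\sqrt{2\pi}}e^y\bigr)\Bigr),$$
where $\psi$ is the unique nonnegative measurable function with $\psi(\theta)/\theta$ bounded that satisfies
$$\psi(\theta)=\theta+\int_0^\infty\bigl(1-e^{-\psi(\theta e^{-x})}\bigr)m(x)\,dx.\tag{1}$$

Since $W_3$ is not constant, the limit of $-Y_n$ is not a shifted standard Gumbel law. For $\ell\ge4$ we construct $W_\ell$ as a limit and do not give an equation like (1).

**Theorem 3 (worst case).** Let $\mathcal C_0$ be the set of all $\ell$-cycles, $\mathcal C_1$ those through the vertex $1$, and $\mathcal C_2$ those through the edge $12$. For $j=0,1,2$,
$$\max_{C\in\mathcal C_j}D(C)=\frac{\ell-2}2\log n+\frac72\log\log n+\log\frac{\ell-j}{\kappa}+o_{\mathrm P}(1).$$
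The same holds with $F$ in place of $D$.

For $\ell=3$ this is a two-dimensional counterpart of Janson's "one, two and three times $\log n/n$" theorem [11]. Here the numbers $1,2,3$ appear only in the constant term.

### Method

We show that a disk of nearly minimal weight consists of a bounded *collar* along $C$ and a large *core*. The collars produce the random factor $W_\ell$. Given the collars, the cores appear as a Poisson process.

The overlap estimate in Lemma 10 extends the second moment arguments of [2, 13], and Lemma 11 follows [2, §3]. Cox limits of this kind are familiar from first passage percolation on random graphs [4]. Section 4 is in the spirit of the balanced subgraph counts of [5].

### Conventions

We may assume that the $w_\sigma$ are $\mathrm{Exp}(1)$. Indeed, as observed in [2], the quantile coupling with exponential weights changes each weight below $n^{-1/3}$ by a factor $1+o(1/\log n)$. It therefore changes $\xi(P)$ by $o(1)$, uniformly over all $P$ with $\xi(P)=O(\log n)$ in either model. This preserves our conclusions; uniqueness of $T^*$ is deduced from the point process limit.

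An event is *decreasing* if lowering weights preserves it. For decreasing events $E_i$, each determined by a specified set of weights, we use
$$\prod_i(1-\mathbb P(E_i))\le\mathbb P(\text{no }E_i\text{ occurs})\le\exp\Bigl(-\sum_i\mathbb P(E_i)+\sum_{i\sim j}\mathbb P(E_i\cap E_j)\Bigr).\tag{2}$$
Here $i\sim j$ means that $i\ne j$ and the two sets meet. The lower bound is Harris's inequality. The upper bound is Janson's inequality in the form of [14, Theorem 1].

The integer $M\ge1$ is a truncation parameter, fixed as $n\to\infty$. Implicit constants may depend on $\ell$, and also on $M$ unless $M$ appears inside the $O(\cdot)$.

## 2. Collars and cores

A *triangulated $q$-gon* is a simple plane graph whose outer face is bounded by a labelled $q$-cycle and whose other faces are triangles. We identify it with its set of triangles. If it has $k$ interior vertices, it has $2k+q-2$ triangles. No nontrivial automorphism fixes the boundary, so different injective labellings of the interior give different disks.

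By Brown [7], the number of triangulated $q$-gons with $k$ unlabelled interior vertices is
$$\Delta_q(k)=\frac{2(2q-3)!\,(4k+2q-5)!}{(q-1)!\,(q-3)!\,k!\,(3k+2q-3)!}\sim\delta_q\gamma^kk^{-5/2},\tag{3}$$
where
$$\delta_q=\frac{27}{512}\sqrt{\frac2{3\pi}}\Bigl(\frac{16}9\Bigr)^q\frac{(2q-3)!}{(q-1)!(q-3)!}.$$

For a set $P$ of triangles, let $v(P)$ be the number of its vertices outside $C$, and put
$$d(P)=2v(P)-|P|.$$

An *annulus* $A$ is obtained from a triangulated $\ell$-gon by deleting everything strictly inside a cycle $\Gamma$, leaving a *hole* of length $q=|\Gamma|$. The cycle $\Gamma$ may touch or equal $C$. We have $|A|=2v(A)+\ell-q$ and $\partial A=C+\Gamma$, so the triangles of $A$ determine it. Filling the hole with a cone gives a triangulated $\ell$-gon with a marked interior vertex. Hence the number of annuli with $v(A)=s$ is at most
$$(s+1)\Delta_\ell(s+1)=O\bigl(\gamma^s(s+1)^{-3/2}\bigr).\tag{4}$$

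We make three definitions.

- An annulus is *tight* if no cycle shorter than $\Gamma$ encloses the hole. This forces $q\le\ell$.
- A *collar* is a tight annulus with $q=\ell$. The empty collar is allowed. Every collar has $d(A)=0$.
- A triangulated $q$-gon $K$ is a *core* if $|K|>32$ and every $Q\subsetneq K$ with $|\partial Q|\le q$ has $|Q|\le|K|^{4/5}$.

A core has no boundary chord, since one side of a chord would contain at least $|K|/2$ triangles. Gluing a core into a hole of the same length therefore gives a simple graph, and so a triangulated $\ell$-gon $A\cup K$.

### Subsets of a disk

For a subset $Q$ of a triangulated $\ell$-gon $T$, let $u(Q)$ count the interior vertices of $T$ all of whose triangles lie in $Q$. Put $\eta(Q)=|Q|-2u(Q)$. Then
$$d(T\setminus Q)=\eta(Q)-(\ell-2).\tag{5}$$
The set $\partial Q$ is an edge-disjoint union of cycles, and $Q$ is the mod 2 sum of their interiors. *Components* of $Q$ are taken with respect to sharing an edge.

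**Lemma 4.** If $Q$ has components $H_1,\dots,H_r$, then
$$\eta(Q)\ge\sum_i(|\partial H_i|-2)\ge\max\{r,|\partial Q|/3\}.$$

*Proof.* Both $\eta(Q)$ and $|\partial Q|$ are additive over components. The dual graph of a component $H$ is connected and plane, with $|H|$ vertices and $(3|H|-|\partial H|)/2$ edges. Each vertex counted by $u(H)$ gives a different bounded face of it. Euler's formula yields $u(H)\le(|H|-|\partial H|)/2+1$, which is the first inequality. The second follows from $|\partial H|\ge3$. ∎

**Lemma 5.** Let $T=A\cup K$, where $A$ is tight with hole length $q$ and $K$ is a core.

(a) If $Q\subseteq T$ and $|\partial Q|\le q$, then either $Q\supseteq K$ and $|\partial Q|=q$, or $|Q|\le|A|+|K|^{4/5}$.

(b) If $A$ is a collar and $P\subseteq T$ shares a triangle with $K$, then $d(P)\ge1$ or $|T\setminus P|\le\ell(|A|+|K|^{4/5})$.

(c) For any collar $A$ and any $P\subseteq A$, we have $d(P)\ge0$. If $d(P)=0$, then $P$ is a collar, namely the part of $A$ outside an $\ell$-cycle enclosing the hole.

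*Proof.* (a) If $Q\supseteq K$, then some cycle in $\partial Q$ encloses the hole, so $|\partial Q|\ge q$. For general $Q$, apply this to $Q\cup K$. The function $|\partial\,\cdot\,|$ is a cut function in the dual graph, hence submodular. Thus
$$|\partial(Q\cap K)|\le|\partial Q|+|\partial K|-|\partial(Q\cup K)|\le q.$$
Now use the definition of a core.

(b) Suppose $d(P)\le0$. By (5) and Lemma 4, $T\setminus P$ has at most $\ell-2$ components, each with at most $\ell$ boundary edges. None contains $K$, so (a) bounds their sizes.

(c) Fill the hole with a cone, and let $Q$ be the complement of $P$ in the resulting disk. The boundary of the component containing the cone includes a cycle enclosing the hole, so it has at least $\ell$ edges. By (5) and Lemma 4, $d(P)\ge0$. Equality forces $Q$ to be connected with a single $\ell$-cycle as its boundary. The annulus $P$ then inherits tightness from $A$. ∎

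### Enumeration

Let $B=B(x)$ be the power series with $B=1+xB^4$. Then $[x^s]B^r=\frac r{4s+r}\binom{4s+r}s$, and the series converges at $1/\gamma$ with $B(1/\gamma)=4/3$. Let $N_{\ell,q}(s)$ count tight annuli with hole length $q$ and $v(A)=s$.

**Lemma 6.** For $3\le q\le\ell$,
$$\sum_sN_{\ell,q}(s)x^s=\binom{2\ell-q-1}{\ell-1}B(x)^{2\ell-q}.$$

*Proof.* For $q=3$ we have $N_{\ell,3}(s)=(2s+\ell-2)\Delta_\ell(s)$, and the formula follows from (3).

For general $q$ we use a result of Bernardi and Fusy [3, §6]; see also [6, §9.3]. Consider simple connected plane graphs having:

- an outer face of degree $p$ with a marked corner, whose boundary need not be a cycle;
- a marked inner face of degree $q$, enclosed by no cycle shorter than $q$;
- all other faces triangular, each of weight $g$.

Their generating function is $G_{p,q}=[u^{p-q}](\alpha+\beta u+u^2)^p$, for power series $\alpha,\beta$ in $g$ that do not depend on $p$ or $q$. By Lagrange inversion, $\sum_pG_{p,q}z^p/p=U(z)^q/q$, where $U=z(\alpha+\beta U+U^2)$.

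In such a graph, the 2-connected block containing the marked face is a tight annulus, of some outer length $r$. In each of its $r$ outer corners hangs an arbitrary rooted simple plane graph with triangular inner faces, possibly a single vertex. Let $J(z)=1+O(z)$ count these graphs by outer degree, with weight $g$ per triangle. Put $\hat N_{r,q}=\sum_sN_{r,q}(s)g^{2s+r-q}$. Counting in two ways with both the graph and the block rooted gives
$$\sum_pG_{p,q}\frac{z^p}p=\sum_r\hat N_{r,q}\frac{(zJ(z))^r}r.$$
The substitution $y=zJ(z)$ is invertible. Hence $\sum_r\hat N_{r,q}y^r/r=V(y)^q/q$ for a series $V$ independent of $q$.

Let $\mathrm{Cat}$ be the Catalan series and put $V_0=By\,\mathrm{Cat}(gB^2y)$, with $B=B(g^2)$. Then
$$[y^r]\frac{V_0^q}q=\frac1r\binom{2r-q-1}{r-1}g^{r-q}B^{2r-q}.$$
The case $q=3$ shows that $V^3=V_0^3$. Both series have rational coefficients, so $V=V_0$, and the lemma follows. ∎

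**Proposition 7.** For large $k$, a triangulated $\ell$-gon with $k$ interior vertices has at most one decomposition $A\cup K$ with $A$ tight, $v(A)\le M$ and $K$ a core. The proportion having none is $O(M^{-1/2})+o(1)$.

The number of cores with boundary length $q$ and $k$ interior vertices is asymptotic to $c_q\gamma^kk^{-5/2}$, where
$$c_q=\frac q8\Bigl(\frac83\Bigr)^{q-3}\sqrt{\frac2{3\pi}}.$$

*Proof. Uniqueness.* Suppose $A\cup K=A'\cup K'$, with hole lengths $q\ge q'$. Lemma 5(a) with $Q=K'$ gives $K'\supseteq K$ and $q=q'$. By symmetry $K=K'$.

*Existence.* Call a cycle *large* if at least $k-M$ vertices lie strictly inside it. Discard the triangulations containing a cycle of length at most $\ell$ that is not large but has more than $k^{3/4}$ vertices inside. By (3) and (4), the number discarded is
$$O(\gamma^k)\sum_{M<s<k-k^{3/4}}s^{-3/2}(k-s)^{-5/2}=O\bigl(\gamma^kk^{-5/2}(M^{-1/2}+k^{-1/8})\bigr),$$
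with constants independent of $M$.

In a remaining triangulation, choose a large cycle $\Gamma$ of least length $q$ and, subject to this, enclosing the fewest triangles. Since $C$ is large, $q\le\ell$. The annulus outside $\Gamma$ is tight. Let $K$ be the inside of $\Gamma$. If $Q\subsetneq K$ and $|\partial Q|\le q$, then no cycle in $\partial Q$ is large, by the choice of $\Gamma$. Thus $|Q|=O(k^{3/4})$, and $K$ is a core.

*Asymptotics.* Write the number of cores as $x_q(k)\gamma^kk^{-5/2}$, with $x_q(k)=0$ for $k\le0$. The sequence $x_q$ is bounded by (3). Letting $k\to\infty$ and then $M\to\infty$ in the decomposition gives
$$\sum_{q=3}^\ell\sum_{s\ge0}N_{\ell,q}(s)\gamma^{-s}x_q(k-s)\longrightarrow\delta_\ell.$$
Assume inductively that $x_q$ converges for $q<\ell$. Then the convolution of $x_\ell$ with the coefficients of $B(x/\gamma)^\ell$ converges. Since $1/B=1-xB^3$, the coefficients of $B(x/\gamma)^{-\ell}$ are absolutely summable. Convolving with them shows that $x_\ell$ converges.

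The limits are therefore the unique solution of the triangular system
$$\sum_{q=3}^\ell\binom{2\ell-q-1}{\ell-1}(4/3)^{2\ell-q}c_q=\delta_\ell\qquad(\ell\ge3).$$
To check the stated solution, put $b_q=2^q\binom{2\ell-q-1}{\ell-1}$. Then $qb_q=(2\ell-q)b_q-(2\ell-q-1)b_{q+1}$, so
$$\sum_{q=3}^\ell qb_q=(2\ell-3)b_3=\frac{8(2\ell-3)!}{(\ell-1)!(\ell-3)!}.$$
This is the required identity. ∎

## 3. Moment estimates

Put $\rho=(\gamma n)^{-1/2}$, so that each $\xi_\sigma$ is exponential with rate $\rho$. If $|P|=f$, then
$$e^{-\rho t}\frac{(\rho t)^f}{f!}\le\mathbb P(\xi(P)\le t)\le\frac{(\rho t)^f}{f!}.\tag{6}$$
From now on $t=L+y$, where $y=y(n)=O(\log\log n)$. A set $P$ is *light* if $\xi(P)\le t$.

**Lemma 8.** Consider a family of triangulated $\ell$-gons with $x(k)\gamma^k(k+1)^{-5/2}$ members having $k$ interior vertices. Label the interiors injectively, in all possible ways, from a set of $n(1-o(1/\log n))$ labels.

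(a) The expected number of light disks obtained is at most $(\kappa c_\ell^{-1}\limsup x(k)+o(1))e^y$. Those with $\bigl||T|-L\bigr|>L/3$ contribute $O(n^{-c})$ for some $c>0$.

(b) If $x(k)\to x$ and $z\in(-\infty,\infty]$, the expected number of light disks with $\zeta(T)\le z$ is $(\kappa c_\ell^{-1}x\,\Phi(z)+o(1))e^y$.

*Proof.* Put $f=2k+\ell-2$. By (6), the disks with $k$ interior vertices contribute at most
$$x(k)\,\gamma^{-(\ell-2)/2}e^y\Bigl(\frac{\log n}{k+1}\Bigr)^{5/2}\mathbb P(\mathrm{Po}(t)=f).$$
This bound is asymptotically exact, uniformly for $k=O(\log n)$. Poisson tail bounds handle $|f-L|>L/3$.

In the remaining range apply the central limit theorem for $\mathrm{Po}(t)$. By unimodality, prescribing the parity of $f$ halves the limiting probabilities. It remains to note that
$$\tfrac12c_\ell\,\gamma^{-(\ell-2)/2}\bigl(4/(\ell-2)\bigr)^{5/2}=\kappa.\qquad∎$$

We use the following terminology.

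- An annulus is *small* if it is tight and $v(A)\le M$.
- A set of triangles is *open* if $\xi_\sigma\le M$ for each of its triangles.
- A disk is *decomposable* if it equals $A\cup K$, with $A$ small, $K$ a core and $L/2\le|K|\le2L$. It is *regular* if in addition $A$ is a collar.

The *exceptional events* are the decreasing events

- $\{\xi(T)\le t\}$, for each non-decomposable disk $T$ bounded by $C$;
- $\{\xi(T\setminus\{\sigma\})+\max(\xi_\sigma,M)\le t\}$, for each decomposable $T=A\cup K$ bounded by $C$ and each $\sigma\in A$.

If $T$ is light and none of its exceptional events occurs, then $T$ is decomposable and its annulus is open.

**Lemma 9.** The probabilities of the exceptional events sum to at most $(O(M^{-1/2})+o(1))e^y$.

*Proof.* For events of the first kind, use Proposition 7 and Lemma 8(a). For the second kind, split according to whether $\xi_\sigma>M$. With $f=|T|$, memorylessness and (6) bound the probability by
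$$\frac{(\rho(t-M))^f}{f!}+\rho M\frac{(\rho(t-M))^{f-1}}{(f-1)!}\le(1+3M)\frac{(\rho(t-M))^f}{f!}.$$
There are at most $2M+\ell$ choices of $\sigma$. By Lemma 8 the total is $O(M^2e^{-M})e^y$. ∎

**Lemma 10.** Both of the following sums are at most $n^{-1/2+o(1)}$.

(a) The sum of $\mathbb P(T_1,T_2\text{ light})$ over regular disks $T_1=A_1\cup K_1$ and $T_2\ne T_1$ with $T_2\cap K_1\ne\emptyset$. Here $T_i$ is bounded by a given $\ell$-cycle $C_i$, possibly $C_1=C_2$, and all interior vertices lie outside $C_1\cup C_2$.

(b) The sum of $\mathbb P(T\text{ light},\,A'\text{ open})$ over regular disks $T=A\cup K$ and small collars $A'$, both with outer boundary $C$, such that $A'\cap K\neq\emptyset$.

*Proof.* (a) Put $P=T_1\cap T_2$ and $Q_i=T_i\setminus P$. Let $p=|P|$, $a=|Q_1|$ and $b=|Q_2|$. The number $v(P)$ is the same in both disks, so (5) gives $\eta(Q_1)=\eta(Q_2)=:\eta$. Some $Q_i$ is nonempty, so $\eta\ge1$. Fix $p,a,b,\eta$, all of which are $O(L)$.

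There are $O((\gamma n)^{(p+a-\ell+2)/2})$ choices of $T_1$. The set $Q_1$ is determined by its at most $3\eta$ boundary edges, which gives $L^{O(\eta)}$ choices.

Now $\partial Q_2=C_2+\partial P$ is known. It has at most $3\eta$ vertices, and $Q_2$ has exactly $u=(b-\eta)/2$ other vertices. Add edges to the plane graph of $Q_2$ to obtain a simple triangulation of the sphere on the same vertices. The triangles of $Q_2$ remain faces. There are $O(\gamma^{u+3\eta})$ such triangulations and at most $L^{O(\eta)}n^u$ labellings of each. In each of them, at most two sets of faces have the prescribed boundary. So there are at most $L^{O(\eta)}(\gamma n)^{(b-\eta)/2}$ choices of $Q_2$.

The probability that both disks are light is at most $\rho^{p+a+b}I$, where
$$I=\int_0^t\frac{x^{p-1}}{(p-1)!}\frac{(t-x)^{a+b}}{a!\,b!}\,dx=\binom{a+b}a\frac{t^{p+a+b}}{(p+a+b)!}.$$
The total for the fixed parameters is thus at most $L^{O(\eta)}\rho^{\ell-2+\eta}I$.

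- If $\eta\ge\ell-1$, use $I\le\frac{t^{p+a}}{(p+a)!}\frac{t^b}{b!}\le e^{2t}=n^{\ell-2+o(1)}$.
- If $\eta\le\ell-2$, then $d(P)\le0$, and Lemma 5(b) gives $a=O(L^{4/5})$. Hence $\binom{a+b}a=n^{o(1)}$ and $I\le n^{(\ell-2)/2+o(1)}$.

In both cases the total is at most $n^{-1/2+o(1)}$, uniformly in the $O(L^4)$ parameter choices.

(b) Put $P=T\cap A'$. Since $|P|\le2M$, Lemma 5(b) gives $d(P)\ge1$ for large $n$. Given $T$, there are $L^{O(1)}$ choices of $P$. Given also $v(A')=s$, there are $O(n^{s-v(P)})$ choices of $A'$. The set $A'\setminus P$ is open with probability $O(\rho^{2s-|P|})$, independently of the weights on $T$. The product of the last two bounds is $O(n^{-d(P)/2})$. Finally, the expected number of light $T$ is $O(e^y)=n^{o(1)}$. ∎

**Lemma 11.** Whp, every inclusion-minimal filling of $C$ that is not a disk has $\xi$-weight greater than $\tau=\frac{\ell-1}2\log n$.

*Proof.* Let $S(h,r)$ count rooted simple triangulations with $r$ faces of closed connected surfaces of Euler characteristic $2-h$. We use the bounds
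$$S(h,r)\le r^{O_h(1)}\gamma^{r/2},\qquad S(h,r)\le r^{2h}b^r,$$
where $b$ is an absolute constant. They are Theorem 3.3 and Corollary 3.5 of [2], and rest on [9] and [8] respectively.

Take a minimal filling with $f$ triangles, and add the cone over $C$ with a new apex. Glue these $f+\ell$ triangles in pairs along equally labelled sides, choosing a pairing that maximizes the number of vertices. The result is a closed surface. It is connected by minimality of the filling, and it has no loops.

It has no parallel edges either. Two parallel edges would cut the link of a common endpoint into two arcs. Re-pairing their four sides so that each arc closes up would increase the number of vertices.

Apart from the apex and its $\ell$ neighbours, the surface has $k=(f-\ell+2)/2-h$ vertices. In particular $2h\le f$. Root it at a fixed triangle of the cone. There are then at most $n^k$ labellings. If $h=0$ and the filling is not a disk, some label repeats, which leaves at most $(f+\ell)^2n^{k-1}$ labellings.

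By (6), the expected number of these fillings with given $h$ and weight at most $\tau$ is at most
$$n^{-(\ell-2)/2-h}\sum_{f\ge2h}S(h,f+\ell)\gamma^{-f/2}\frac{\tau^f}{f!},$$
with an extra factor $(f+\ell)^2/n$ in the sum when $h=0$. For each fixed $h$, the first bound on $S$ makes this at most $n^{-\ell/2}e^\tau\tau^{O_h(1)}=o(1)$.

For large $h$, use the second bound with $(f+\ell)^{2h}\le(2h)!\,e^{f+\ell}$ and $(2h)!/f!\le1/(f-2h)!$. This gives $O(n^{-h}(eb\tau)^{2h}e^{eb\tau})$. The sum of these terms over $h>h_0$ is $o(1)$ for a large constant $h_0$. ∎

## 4. The sum over collars

Define
$$W_{n,M}=\sum_{A\text{ a small open collar}}e^{-\xi(A)}.$$
The empty collar contributes $1$.

**Proposition 12.** As $n\to\infty$, $W_{n,M}$ converges in distribution to a variable $W^{(M)}$. As $M\to\infty$, $W^{(M)}$ converges in distribution to a variable $W_\ell\ge1$ with mean $(4/3)^\ell$.

*Proof.* For a collar $A$ and any set $H$ of triangles, counting vertices and applying Lemma 5(c) gives
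$$d(H\cup A)\le d(H)-d(H\cap A)\le d(H).\tag{7}$$
The first inequality is an equality only if every common vertex outside $C$ lies in a common triangle. In particular, every union of collars has $d\le0$.

Isomorphisms below fix $C$ pointwise. A fixed set $H$ has an expected number $(c+o(1))n^{d(H)/2}$ of open copies, for a constant $c=c(H,M)$. So the number of small open collars has bounded moments of every order.

Let $G$ be the union of all small open collars. Its size is tight. Given $G$, its weights are independent and converge in law to uniform variables on $[0,M]$. Also, $W_{n,M}$ is the sum over the small collars contained in $G$. It therefore suffices to show that $\mathbb P(G\cong H)$ converges for each fixed union $H$ of small collars.

If $d(H)<0$, the limit is $0$. Suppose $d(H)=0$, and fix a copy of $H$. Let $\mathcal X$ consist of the inclusion-minimal sets among the $A\setminus H$, where $A\not\subseteq H$ is a small collar. Then $\mathbb P(G\cong H)$ is the expected number of open copies of $H$, which converges, multiplied by
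$$\mathbb P(\text{no }X\in\mathcal X\text{ is open}).\tag{8}$$

Under permutations of the vertices outside $H\cup C$, the family $\mathcal X$ has finitely many orbits, and their list is independent of $n$ for large $n$. The orbit of $X$ contributes $(c_X+o(1))n^{d(H\cup X)/2}$ to $\sum_X\mathbb P(X\text{ open})$. By (7), this sum converges.

Suppose that $X=A\setminus H$ and $X'=A'\setminus H$ are distinct intersecting members of $\mathcal X$. We claim that $d(H\cup X\cup X')<0$. Otherwise (7) gives $d(A'')=0$ for $A''=(H\cup A)\cap A'$, so $A''$ is a small collar by Lemma 5(c). But $A''\setminus H=X\cap X'$ is nonempty and properly contained in one of $X,X'$. This contradicts minimality.

Intersecting pairs thus contribute $O(n^{-1/2})$ in (2), and (8) converges. This proves the first assertion.

By uniform integrability and Lemma 6,
$$\mathbb EW^{(M)}=\sum_{s\le M}N_{\ell,\ell}(s)\gamma^{-s}(1-e^{-M})^{2s}\ \uparrow\ (4/3)^\ell.$$
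Since $W_{n,M}$ increases with $M$, the variables $W^{(M)}$ increase stochastically. Monotone convergence finishes the proof. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Fix a bounded Borel set $U\subset\mathbb R^2$ whose boundary has Lebesgue measure zero. Fix $y$ with $U\subset(-\infty,y]\times\mathbb R$. For a regular disk $T=A\cup K$, let $I_T$ be the indicator that $A$ is open and $\pi(T)\in U$. Put
$$Z=\sum_TI_T,\qquad\Lambda=\sum_T\mathbb E\bigl[I_T\mid(\xi_\sigma)_{\sigma\in A}\bigr].$$

For an open collar $A$, apply Lemma 8 to the cores that fill its hole. They contribute $(\kappa\nu(U)+o(1))e^{-\xi(A)}$ to $\Lambda$. This is uniform for $0\le\xi(A)\le2M^2$, because that lemma allows $y$ to depend on $n$. Hence
$$\Lambda=(\kappa\nu(U)+o(1))\,W_{n,M}.\tag{9}$$

We now use Stein's method with the random parameter $\Lambda$. For $J\subseteq\mathbb N_0$ and $\lambda\ge0$, the equation
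$$\lambda g_\lambda(i+1)-ig_\lambda(i)=\mathbf 1_J(i)-\mathrm{Po}_\lambda(J)$$
has a solution with $|g_\lambda|\le1$, measurable in $\lambda$ [1, Lemma 1.1.1].

Let $\xi^K$ be obtained from $\xi$ by independently resampling the weights on $K$. Then $\Lambda=\sum_T\mathbb E[I_T(\xi^K)\mid\xi]$. The pair $(\xi,\xi^K)$ is exchangeable, so
$$\mathbb P(Z\in J)-\mathbb E\,\mathrm{Po}_\Lambda(J)=\sum_T\mathbb E\Bigl[I_T(\xi)\Bigl(g_{\Lambda(\xi^K)}(Z(\xi^K)+1)-g_{\Lambda(\xi)}(Z(\xi))\Bigr)\Bigr].\tag{10}$$

On the event $I_T(\xi)=1$, we have $\Lambda(\xi^K)=\Lambda(\xi)$ and $Z(\xi^K)+1=Z(\xi)$ unless one of the following happens.

1. The disk $T$ is light in $\xi^K$.
2. Another regular disk sharing a triangle with $K$ is light in $\xi$ or in $\xi^K$.
3. A small collar sharing a triangle with $K$ is open in $\xi$ or in $\xi^K$.

The first case contributes at most $2\rho t\,\mathbb EZ=o(1)$ to (10). For decreasing events $E,E'$, Harris's inequality conditional on the weights outside $K$ gives
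$$\mathbb P(\xi\in E,\ \xi^K\in E')\le\mathbb P(E\cap E').$$
The other two cases therefore contribute $o(1)$ by Lemma 10. By (9) and Proposition 12, $Z$ converges to a mixed Poisson variable with parameter $\kappa\nu(U)W^{(M)}$.

We have $\Pi_n(U)=Z$ unless an exceptional event occurs or some small annulus with hole length $q<\ell$ is open. Such an annulus has $d(A)=q-\ell\le-1$, so the latter event has probability $O(n^{-1/2})$. By Lemma 9,
$$\limsup_n\mathbb P(\Pi_n(U)\ne Z)=O(M^{-1/2}).$$
Letting $M\to\infty$ shows that $\Pi_n(U)$ converges to a mixed Poisson variable with parameter $\kappa\nu(U)W_\ell$. The proposed limit process is simple, so convergence of these one-dimensional laws implies convergence of the point processes [12, Theorem 16.16]. This proves part 1.

By Lemma 8, for each fixed $y$ the expected number of points of $\Pi_n$ in $((-\infty,y]\times\mathbb R)\setminus[-b,b]^2$ tends to $0$ as $n\to\infty$ and then $b\to\infty$. The limit process almost surely has a unique point with least first coordinate. It follows that $T^*$ is whp unique and that $\pi(T^*)$ converges in law to that point. This gives part 3. Finally, whp $D(C)<\frac{\ell-1}2\log n$, so Lemma 11 gives part 2. ∎

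### Proof of Theorem 2

Let $\ell=3$. Two 3-cycles in a simple plane graph cannot cross, so the 3-cycles enclosing the hole of a collar are nested. Call a nonempty collar *prime* if its two boundary cycles are the only such 3-cycles. Every collar is uniquely a concatenation of primes, and every concatenation of primes is a collar.

By Lemma 6, primes have generating function $1-B^{-3}$. So there are $\frac3{4s-3}\binom{4s-3}s$ primes with $v=s$, and
$$\int_0^\infty e^{-x}m(x)\,dx=1-(3/4)^3=\frac{37}{64}.\tag{11}$$

Realize the branching random walk as follows. For each prime with $v=s$, each individual has children forming a Poisson process of intensity $\gamma^{-s}$ on $(0,\infty)^{2s}$. The coordinates are weights for the triangles of the prime, and their sum is the displacement. Each individual then represents a weighted collar. Let $W=\sum_ue^{-V(u)}$, and let $\widetilde W_M$ be the part of this sum coming from small open collars. Then $\widetilde W_M\uparrow W$.

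*The moments agree.* Expand $\mathbb EW_{n,M}^r$ over the finitely many isomorphism types of ordered tuples $(A_1,\dots,A_r)$ of small collars. Only types with $d(\bigcup A_i)=0$ contribute in the limit. For these, (7) forces $d(A_i\cup A_j)=0$ for all $i,j$. By the equality cases of (7) and Lemma 5(c), $A_i$ and $A_j$ share an initial sequence of primes and no other vertex outside $C$.

Such a type is thus a rooted tree spanned by $r$ marked nodes, in which each edge is a prime with its own new vertices. Conversely, every such tree gives a type with $d=0$. Indeed, each triangle of a prime contains one of its new vertices, so different edges have no triangle in common.

The limiting contribution of a type is
$$\prod_{\text{edges}}\gamma^{-s}\Bigl(\int_0^Me^{-ix}\,dx\Bigr)^{2s},$$
where $s$ is the number of new vertices of the edge and $i$ is the number of collars in the tuple that use it. By the multivariate Mecke formula, the sum of these products is $\mathbb E\widetilde W_M^r$.

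*The moments determine the law.* Choose $\theta_0>0$ with $e^{3\theta_0}=128/111$. Suppose the sum over the first $i$ generations has log moment generating function at most $3\theta$ on $[0,\theta_0]$, as is true for the root alone. By (11), the sum over $i+1$ generations has log moment generating function at most
$$\theta+\int_0^\infty(e^{3\theta e^{-x}}-1)m(x)\,dx\le\theta+3\theta e^{3\theta_0}\frac{37}{64}=3\theta.$$
Hence $\mathbb Ee^{\theta_0W}<\infty$. The method of moments shows that $W^{(M)}$ has the law of $\widetilde W_M$, and so $W_3$ has the law of $W$.

Decomposing at the first generation shows that $\psi(\theta)=-\log\mathbb Ee^{-\theta W}$ satisfies (1), and $0\le\psi(\theta)\le\theta\,\mathbb EW$. By (11), the right side of (1) is a contraction with ratio $37/64$ on nonnegative functions, in the norm $\sup_\theta|\psi(\theta)|/\theta$. This gives uniqueness. The formula for $Y_n$ is Theorem 1 with $\kappa=9/(4\sqrt{2\pi})$. ∎

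## 6. Proof of Theorem 3

Put $r=\ell-j$, so that $|\mathcal C_j|=\Theta(n^r)$. For fixed $a>0$, take
$$t=L+\log\log n+\log(a/\kappa).$$
It suffices to show that whp $\max D\le t$ when $a>r$, and whp $\max F>t$ when $a<r$. In this section, all cores have between $L/2$ and $2L$ triangles.

### Upper bound

By Lemma 8, the expected number of light cores bounded by a given cycle is $(a+o(1))\log n$. Lemma 10(a) and (2) give $\mathbb P(D(C)>t)\le n^{-a+o(1)}$. For $a>r$, a union bound finishes the proof.

### Lower bound

Let $a<r$. Fix $R\subseteq[n]\setminus\{1,2\}$ with $|R|=\lfloor n/\log^3n\rfloor$. Let $\mathcal C$ consist of the cycles in $\mathcal C_j$ whose $r$ unprescribed vertices lie in $R$. Then $|\mathcal C|=n^{r-o(1)}$.

Call a disk *external* if its interior vertices avoid $R$. For $C\in\mathcal C$, let $E_C$ be the event that no external disk bounded by $C$ is light. Applying Lemma 8, Lemma 10(a) and (2) to external cores gives
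$$\mathbb P(E_C)\le n^{-a+o(1)},\qquad\mathbb P(E_C\cap E_{C'})\le n^{-2a+o(1)}\quad(C\ne C').\tag{12}$$

Let $\mathcal F$ be generated by the weights of the triples disjoint from $R$. Given $\mathcal F$, the events $E_C$ and $E_{C'}$ are independent whenever $C$ and $C'$ share no vertex of $R$. By symmetry under permutations of $R$, the random variable $p=\mathbb P(E_C\mid\mathcal F)$ does not depend on $C$.

**Step 1: for each $\varepsilon>0$, whp $p\ge n^{-a-\varepsilon}$.** The event $E_C$ holds provided that none of the following decreasing events occurs:

1. an external core bounded by $C$ is light;
2. an exceptional event for $C$ occurs;
3. a nonempty small annulus with outer boundary $C$ is open.

Each of these events forces a specified triangle meeting $R$ to have weight at most $t$. This is clear for the first two kinds. For the third, the hole is bounded by a cycle other than $C$ of length at most $\ell$, so it omits at least two edges of $C$. These edges lie in triangles of the annulus and cover at least three vertices of $C$, one of which is in $R$.

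Each event thus has conditional probability at most $\rho t=o(1)$ given $\mathcal F$. Let $S_i$ be the sum of the conditional probabilities of the events of kind $i$. Harris's inequality gives
$$-\log p\le(1+o(1))(S_1+S_2+S_3).$$

By Lemmas 8 and 10(a), the number of light external cores has mean $(a+o(1))\log n$ and variance $O(\log n)$. Conditional expectation does not increase variance, so $S_1=(a+o_{\mathrm P}(1))\log n$. Lemma 9 gives $\mathbb ES_2\le(O(M^{-1/2})+o(1))\log n$. Small annuli have $d\le0$, so $\mathbb ES_3=O(1)$. By Markov's inequality,
$$\limsup_n\mathbb P(p<n^{-a-\varepsilon})=O(M^{-1/2}/\varepsilon).$$
The left side does not depend on $M$, so it is zero.

**Step 2: many of the events $E_C$ occur.** Let $X=\sum_{C\in\mathcal C}\mathbf 1_{E_C}$. By conditional independence and (12),
$$\mathbb E\operatorname{Var}(X\mid\mathcal F)\le n^{r-a+o(1)}+n^{2r-1-2a+o(1)}.$$
By Step 1, whp $\mathbb E[X\mid\mathcal F]=|\mathcal C|p\ge n^{r-a-\varepsilon-o(1)}$. Take $\varepsilon<\frac14\min\{r-a,1\}$. Markov's inequality then shows that $\operatorname{Var}(X\mid\mathcal F)/(|\mathcal C|p)^2\to0$ in probability. By the conditional Chebyshev inequality, whp $X\ge|\mathcal C|p/2$.

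**Step 3: excluding other fillings.** Let $E'_C$ be the decreasing event that $C$ has a light non-external disk, or a light inclusion-minimal filling that is not a disk.

Among disks of a given shape with at most $2L$ triangles, the non-external ones form a proportion $O(L|R|/n)=O(\log^{-2}n)$. Since $e^y=O(\log n)$, Lemmas 8 and 11 give $\mathbb P(E'_C)=o(1)$. So $p'=\mathbb P(E'_C\mid\mathcal F)$, which also does not depend on $C$, tends to $0$ in probability.

The event $E_C$ is increasing, so Harris's inequality gives
$$\mathbb E\Bigl[\sum_{C\in\mathcal C}\mathbf 1_{E_C\cap E'_C}\Bigm|\mathcal F\Bigr]\le|\mathcal C|\,p\,p'.$$
Hence whp fewer than $|\mathcal C|p/2$ cycles satisfy $E_C\cap E'_C$. By Step 2, whp some cycle satisfies $E_C$ but not $E'_C$. That cycle has $F(C)>t$. ∎

## References

1. A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
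2. I. Benjamini, E. Lubetzky and Y. Peled, Minimum weight disk triangulations and fillings, *Trans. Amer. Math. Soc.* 374 (2021), 3265–3287. Numbering as in arXiv:1911.02569.
3. O. Bernardi and É. Fusy, Unified bijections for maps with prescribed degrees and girth, *J. Combin. Theory Ser. A* 119 (2012); arXiv:1102.3619.
4. S. Bhamidi, R. van der Hofstad and G. Hooghiemstra, Universality for first passage percolation on sparse random graphs, *Ann. Probab.* 45 (2017).
5. B. Bollobás and J. C. Wierman, Subgraph counts and containment probabilities of balanced and unbalanced subgraphs in a large random graph, *Ann. New York Acad. Sci.* 576 (1989).
6. J. Bouttier and E. Guitter, On irreducible maps and slices, *Combin. Probab. Comput.* 23 (2014); arXiv:1303.3728.
7. W. G. Brown, Enumeration of triangulations of the disk, *Proc. London Math. Soc.* 14 (1964).
8. T. Budzinski and B. Louf, Local limits of uniform triangulations in high genus, *Invent. Math.* 223 (2021).
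9. Z. Gao, A pattern for the asymptotic number of rooted maps on surfaces, *J. Combin. Theory Ser. A* 64 (1993).
10. A. Georgakopoulos, J. Haslegrave and J. Larsson Danielsson, Random triangulations of the $d$-sphere with minimum volume, arXiv:2409.00235.
11. S. Janson, One, two and three times $\log n/n$ for paths in a complete graph with random weights, *Combin. Probab. Comput.* 8 (1999).
12. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
13. Z. Luria and Y. Peled, On simple connectivity of random 2-complexes, arXiv:1806.03351.
14. O. Riordan and L. Warnke, The Janson inequalities for general up-sets, *Random Structures Algorithms* 46 (2015); arXiv:1203.1024.
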